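\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\dff}[1]{\textbf{\emph{#1}}}
\newcommand{\erk}{\hfill \ensuremath{\Diamond}}

\begin{document}

\title[A direct finitary isomorphism]{A direct finitary isomorphism between
Poisson and Markov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soo proved that a Poisson process is finitarily isomorphic to any irreducible
finite-state continuous-time Markov chain with a uniform holding rate and a
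mixing skeleton, and Spinka removed the last two hypotheses. We give a short
self-contained proof that needs neither of them. A local rule cuts both
processes into independent blocks with the same length distribution, and the
isomorphism replaces each block by one of equal length.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite nonempty set of states. A \dff{trajectory} $x$ consists of
a locally finite set of \dff{jump times} in $\R$ and a right-continuous
function $t \mapsto x_t \in A$ that is constant on every interval free of jump
times. A jump is allowed to leave the state unchanged. We give the set
$\Omega_A$ of trajectories the $\sigma$-field generated by the states $x_t$ and
the numbers of jumps in intervals. The translations $T=(T_t)_{t\in\R}$ act by
$(T_tx)_s = x_{s+t}$, with the jump times moved accordingly. Two trajectories
\dff{agree} on an interval if they have the same jump times and the same states
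there.

Let $q: A \times A \to [0,\infty)$ be a matrix of rates. A \dff{route} from $a$
to $b$ is a sequence $a=a_0, a_1,\ldots,a_k=b$ with $k \geq 1$ and
$q(a_{i-1},a_i)>0$ for all $i$. We always assume that $q$ is
\dff{irreducible}, meaning that there is a route from $a$ to $b$ for all
$a,b\in A$, equal or not. The chain with rates $q$ waits in state $a$ for an
exponential time of rate $\lambda_a = \sum_b q(a,b)$ and then, independently,
jumps to $b$ with probability $q(a,b)/\lambda_a$. If $P$ is the law of the
stationary chain, we call $(\Omega_A,P,T)$ a \dff{jump system}.

Two special cases concern us. If $A=\{o\}$ and $q(o,o)=r$, then a trajectory is
just a set of points, and we obtain the \dff{Poisson system} of intensity $r$.
If $q(a,a)=0$ for all $a$, then the jump times are the discontinuities of the
path, and we obtain the \dff{Markov system} of an ordinary irreducible
continuous-time Markov chain. In these two cases, agreement on an open interval
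has its usual meaning for point sets and for paths. A Markov system has a
\dff{uniform holding rate} if $\lambda_a$ does not depend on $a$, and a
\dff{mixing skeleton} if the stochastic matrix $q(a,b)/\lambda_a$ is aperiodic.

An \dff{isomorphism} from $(\Omega_A,P,T)$ to $(\Omega_{A'},P',T)$ is a
measurable map $\phi$ that commutes with translations, carries $P$ to $P'$, and
has a measurable inverse between invariant sets of full measure. A \dff{coding
window} for $\phi$ is a measurable function $w:\Omega_A \to \N\cup\{\infty\}$
such that $\phi(x)$ and $\phi(y)$ agree on $(-1,1)$ whenever $x$ and $y$ agree
on $(-w(x),w(x))$. We call $\phi$ \dff{finitary} if it has a coding window that
is almost surely finite.

\begin{theorem}[Soo {\cite[Theorem 2]{Soo}}]
\label{soo}
Between any Poisson system and any Markov system with a uniform holding rate
and a mixing skeleton, there is a finitary isomorphism with a finitary inverse.
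\end{theorem}

We give a short proof of Theorem \ref{soo}. The argument makes no distinction
between the two systems, so it proves the following stronger statement, which
is contained in the results of Spinka \cite{Spinka}.

\begin{theorem}
\label{main}
Between any two jump systems there is a finitary isomorphism with a finitary
inverse. Both maps have coding windows with exponential tails.
\end{theorem}

No earlier coding theorem is used. Beyond elementary probability, we need only
the strong Markov property, the uniqueness theorem for Laplace transforms, the
existence of regular conditional distributions, and the fact that every
uncountable standard Borel space is Borel isomorphic to $[0,1]$; see
\cite{Kallenberg, Kechris}.

\section{Bernoulli flows and markers}

\subsection{Earlier proofs}

Feldman and Smorodinsky \cite{FS} showed that Markov systems are Bernoulli
flows of infinite entropy. By Ornstein theory \cite{Ornstein} they are
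therefore isomorphic to Poisson systems, but this gives no information about
coding windows.

Soo's proof of Theorem \ref{soo} composes three finitary isomorphisms. The
theorem of Soo and Wilkens \cite{SW} changes the intensity. A construction
based on the selection rules of Holroyd, Lyons, and Soo \cite{HLS} then
attaches independent marks to the points. Finally, the theorem of Keane and
Smorodinsky \cite{KSMarkov} turns these marks into the sequence of states
visited by the chain.

Spinka's proof \cite{Spinka} does not depend on those results. It goes through
a characterization of all renewal processes that are finitarily isomorphic to a
Poisson process. He first treats gap distributions that satisfy a regularity
assumption, then reduces the general case to that one, and uses a marking
construction to encode the excursions of the chain between renewals.

The proof below needs no theorem on coding one renewal process into another,
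and no marking construction. We find one and the same renewal process inside
every pair of jump systems, and the isomorphism leaves its points where they
are.

\subsection{Markers and fillers}

Keeping a common process of markers fixed and recoding what lies between them
is the method of Keane and Smorodinsky \cite{KS}. Kosloff and Soo \cite{KoSo}
used it for flows, with a renewal process shared by reflected and periodic
Brownian motion as the markers, and with the Borel isomorphism theorem to
recode the excursions.

Our markers cannot overlap, and their probability does not depend on the state
in which they begin. In discrete time, markers with these two properties appear
in Spinka's proof of \cite[Proposition 2.2]{Spinka2}, which adapts ideas of
Akcoglu, del Junco, and Rahe \cite{AJR} and of Keane and Smorodinsky
\cite{KSMarkov}. This is the closest precedent for our construction. The second
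property is also akin to the splitting technique of Athreya and Ney \cite{AN}
and Nummelin \cite{Nummelin}.

In \cite{Spinka2} the two properties are obtained from two auxiliary random
sequences, so the markers live in an intermediate process that must in turn be
coded. The point of this note is that in continuous time nothing auxiliary is
needed. A condition on one short gap between jumps both prevents overlaps and
equalizes the probabilities, and the jump times supply the continuous
randomness with which each block is recoded on its own.

\section{The Proof of Theorem \ref{main}}

\subsection{An outline of the proof}

We define markers, which cut a trajectory into blocks. Proposition \ref{match}
says that the blocks of two jump systems can be put in a correspondence that
preserves both measure and length. The isomorphism applies this correspondence
to every block.

Fix a state $o\in A$ and \dff{thresholds} $\eps(a)\in(0,1]$ for $a\in A$; the
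thresholds will be chosen later. A \dff{return} of a trajectory $x$ is a jump
time $t$ with $x_t=o$. A time $t$ is \dff{ready} if
\[
(t-2,t) \text{ contains exactly one return } s,
\quad\text{and}\quad t-s<\eps(x_{t-2}).
\]
A \dff{marker} is a return that is ready. For a trajectory defined only on
$[0,\infty)$, we consider markers only in $[2,\infty)$. Markers have the
following two properties.
\begin{itemize}
\item[(M1)] Whether $t$ is a marker is decided, by a translation-invariant
rule, from the state at time $t-2$ and the times and destinations of the jumps
in $(t-2,t]$.
\item[(M2)] Distinct markers are at distance at least $2$.
\end{itemize}
The first is clear. For the second, suppose that $t<u<t+2$ are such that $t$
and $u$ are markers. Then $t$ is the only return in $(u-2,u)$, so $u-t<1$. But
$t$ is a marker, so there is another return in $(t-1,t)\subset(u-2,u)$, a
contradiction.

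A \dff{block} is a list $b=((t_1,a_1),\ldots,(t_k,a_k))$, with
$0<t_1<\cdots<t_k$ and $t_k\geq2$, such that the trajectory that starts from
$o$ at time $0$ and jumps to $a_i$ at time $t_i$ has $t_k$ as its only marker
in $[2,t_k]$. Necessarily $k\geq2$ and $a_k=o$. The \dff{length} of $b$ is
$|b|=t_k$. The set $\B$ of blocks is a Borel subset of
$\bigsqcup_k(\R\times A)^k$, and so is a standard Borel space.

By (M1) and (M2), if $s<t$ are consecutive markers, then the jumps in $(s,t]$,
timed from $s$, form a block. There is also a converse.
\begin{itemize}
\item[(M3)] If a two-sided sequence of blocks is laid end to end, then the
markers of the resulting trajectory are exactly the endpoints of the blocks.
\end{itemize}
Indeed, if a block occupies $(s,t]$, then the state at $s$ is $o$, so by (M1)
the only marker in $[s+2,t]$ is $t$. The same reasoning for the preceding block
shows that $s$ is a marker, so by (M2) there is none in $(s,s+2)$.

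We use primes for objects that belong to a second jump system.

\begin{proposition}[Matching blocks]
\label{match}
Let $X$ and $X'$ be the stationary chains of two jump systems. There are
thresholds for each of them, a number $p\in(0,1)$, and probability measures
$\nu$ on $\B$ and $\nu'$ on $\B'$ for which the following hold.
\begin{enumerate}[(a)]
\item
\label{often}
For $n\in\N$, the probability that $X$ has no marker in a given closed interval
of length $3n$ is at most $(1-p)^n$. The same holds for $X'$.
\item
\label{iid}
The successive blocks of $X$ after its first positive marker are independent
with law $\nu$. The same holds for $X'$ and $\nu'$.
\item
\label{bij}
There are Borel sets $B\subseteq\B$ and $B'\subseteq\B'$ with
$\nu(B)=\nu'(B')=1$, and a Borel isomorphism $\Phi:B\to B'$ that carries $\nu$
to $\nu'$ and satisfies $|\Phi(b)|=|b|$ for all $b\in B$.
\end{enumerate}
\end{proposition}

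\begin{proof}[Proof of Theorem \ref{main}]
For $x\in\Omega_A$, define $\phi(x)\in\Omega_{A'}$ as follows. Whenever
consecutive markers $s<t$ of $x$ enclose a block $b\in B$, place the block
$\Phi(b)$ on $(s,t]$. At any times not covered in this way, let $\phi(x)$ stay
in state $o'$ without jumping. Define $\phi':\Omega_{A'}\to\Omega_A$ in the
same way from $\Phi^{-1}$. Both maps are measurable and commute with
translations.

\emph{The maps are mutually inverse.} Let $G$ be the invariant set of
trajectories whose markers are unbounded in both directions and whose blocks
all lie in $B$, and define $G'$ likewise. By (M3), the map $\phi$ sends $G$
into $G'$ and $\phi'$ sends $G'$ into $G$, in each case without changing the
markers. Hence they are mutually inverse on these sets. By \eqref{often}, the
markers of $X$ are almost surely unbounded in both directions. By \eqref{iid},
almost surely every block of $X$ that starts after time $0$ lies in $B$, and by
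stationarity we may replace $0$ by $-n$ for every $n$. Thus $X\in G$ almost
surely, and similarly $X'\in G'$ almost surely.

\emph{The maps are finitary.} Let $w(x)$ be the least integer $w$ for which $x$
has markers $s\in(2-w,-1]$ and $t\in[1,w)$, or $\infty$ if there is none. If
$y$ agrees with $x$ on $(-w,w)$, then by (M1) it has the same markers in
$[s,t]$ and the same blocks between them. So $\phi(x)$ and $\phi(y)$ agree on
$(-1,1)$, and $w$ is a coding window. By \eqref{often},
\[
\P\big(w(X)>3n+4\big)\leq 2(1-p)^n .
\]
The same argument applies to $\phi'$.

\emph{The process $Y=\phi(X)$ has the law of $X'$.} We use the standard
shift-coupling argument \cite{AT}. Both processes are stationary. Let $\sigma$
and $\sigma'$ be their first positive markers. By \eqref{iid} and \eqref{bij},
the restrictions of $T_\sigma Y$ and $T_{\sigma'}X'$ to $(0,\infty)$ both
consist of independent blocks with law $\nu'$. So if $f:\Omega_{A'}\to[0,1]$ is
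measurable and depends only on the restriction to $(0,\infty)$, then
\[
\E\,\frac1n\int_{\sigma}^{\sigma+n} f(T_tY)\,dt
=\E\,\frac1n\int_{\sigma'}^{\sigma'+n} f(T_tX')\,dt .
\]
Changing the range of integration to $[0,n]$ turns the left side into
$\E f(Y)$, by stationarity, and alters it by at most $\E\min(1,\sigma/n)$. This
error tends to $0$ as $n\to\infty$. Treating the right side in the same way
gives $\E f(Y)=\E f(X')$. Thus $Y$ and $X'$ have the same law on $(0,\infty)$,
hence on every $(-n,\infty)$ by stationarity, and so on $\R$.
\end{proof}

\subsection{The Proof of Proposition \ref{match}}

The Poisson case shows what the thresholds are for.

\begin{example}[Two Poisson processes]
\label{poisson}
For a Poisson process of intensity $r$ there is a single threshold $\eps$, and
a given time is ready with probability $r\eps e^{-2r}$. After a marker at time
$0$, the mean density of markers is therefore $0$ on $(0,2)$ and
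\[
p=r^2\eps e^{-2r}
\]
on $[2,\infty)$. The markers form a renewal process, and this density
determines the law of its gaps. Given two intensities, we can choose the two
thresholds to give the same $p$, and then the block lengths have the same law.
\erk
\end{example}

For a chain with several states and a single threshold, the density at time $t$
would depend on the law of the state at time $t-2$. Letting the threshold vary
with that state cancels the dependence.

\subsubsection{Choosing the thresholds}

Write $\P_a$ and $\E_a$ for the chain started from $a$ at time $0$. Let
$J_1<J_2<\cdots$ be its jump times, and put $J_0=0$.

\begin{lemma}
\label{rate}
For every sufficiently small $p>0$ there are thresholds such that, for all
$a\in A$ and all Borel $g:[2,\infty)\to[0,\infty)$,
\[
\E_a\sum_{\textup{markers } t\geq2} g(t)=p\int_2^\infty g(t)\,dt .
\]
\end{lemma}

\begin{proof}
For $u\in[0,1]$, let $D(u)$ be the event that $(0,2)$ contains exactly one
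return and that this return lies in $(2-u,2)$. Set
\[
m_a(u)=\E_a\big[\one_{D(u)}\,q(X_2,o)\big].
\]
Then $m_a(0)=0$, and $m_a$ is continuous because a fixed time is almost surely
not a jump time. To see that $m_a(1)>0$, follow a shortest route from $a$ to
$o$ by a shortest route from $o$ to $o$. With positive probability, the chain
makes all but the last of these jumps during $(1,2)$ and makes no other jump in
$(0,2]$. In that case $D(1)$ occurs and $q(X_2,o)>0$.

For $0<p\leq\min_a m_a(1)$ we may therefore choose $\eps(a)\in(0,1]$ with
$m_a(\eps(a))=p$ for every $a$. Let $R_t$ be the indicator that $t$ is ready.
The Markov property at time $t-2$ gives
\begin{equation}
\label{flat}
\E_a\big[R_t\,q(X_t,o)\big]=p \qquad\text{for all } t\geq2 .
\end{equation}

Put $H_t=g(t)R_t$ for $t\geq2$ and $H_t=0$ for $t<2$. The lemma now follows
from \eqref{flat} and the usual compensation formula
\begin{equation}
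\label{comp}
\E_a\sum_{\text{returns } t>0}H_t=\E_a\int_0^\infty H_t\,q(X_t,o)\,dt .
\end{equation}
To verify \eqref{comp}, condition on the first $k$ jumps and let $c=X_{J_k}$.
Since $H_t$ depends only on the trajectory strictly before $t$, it coincides on
$(J_k,J_{k+1}]$ with a function $h(t)$ determined by these jumps. Hence
$H_{J_{k+1}}\one\{X_{J_{k+1}}=o\}$ and
$\int_{J_k}^{J_{k+1}}H_t\,q(X_t,o)\,dt$ both have conditional expectation
\[
\int_{J_k}^\infty h(t)\,q(c,o)\,e^{-\lambda_c(t-J_k)}\,dt .
\]
Take expectations and sum over $k\geq0$.
\end{proof}

\subsubsection{Borel isomorphisms that preserve length}

The next lemma is a standard use of conditional quantiles. It is a special case
of Rokhlin's classification of measurable partitions \cite{Rokhlin}.

\begin{lemma}
\label{borel}
Let $\beta\in\B$ and $\beta'\in\B'$ be random blocks whose lengths have the
same law. Suppose that the conditional law of each, given its length, almost
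surely has no atoms. Then their laws $\nu$ and $\nu'$ satisfy Proposition
\ref{match} \eqref{bij}.
\end{lemma}

\begin{proof}
Both $\B$ and $\B'$ are uncountable, so we may identify each with $[0,1]$ as a
Borel space; $|b|$ continues to denote the length of the block $b$. Let
$\nu_\ell$ be a regular conditional law of $\beta$ given $|\beta|=\ell$, and
set
\[
F_\ell(y)=\nu_\ell([0,y]),\qquad
Q_\ell(u)=\min\{y\in[0,1]:F_\ell(y)\geq u\}.
\]
Each of these is jointly Borel in its two variables. When $\nu_\ell$ has no
atoms, $F_\ell$ carries $\nu_\ell$ to Lebesgue measure, $Q_\ell$ carries
Lebesgue measure to $\nu_\ell$, and the two are mutually inverse almost
everywhere. Define $\nu'_\ell$, $F'_\ell$, $Q'_\ell$ likewise, and let
\[
\Phi(b)=Q'_{|b|}\big(F_{|b|}(b)\big),\qquad
\Psi(b')=Q_{|b'|}\big(F'_{|b'|}(b')\big).
\]
For almost every $\ell$ under the common law of the lengths, the conditional
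law of $\Phi(\beta)$ given $|\beta|=\ell$ is $\nu'_\ell$, which is concentrated
on blocks of length $\ell$. Hence $\Phi(\beta)$ has law $\nu'$, and almost
surely $|\Phi(\beta)|=|\beta|$ and consequently $\Psi(\Phi(\beta))=\beta$. The
symmetric statements hold for $\beta'$. So the Borel sets
\begin{align*}
B&=\{b:|\Phi(b)|=|b|,\ \Psi(\Phi(b))=b\},\\
B'&=\{b':|\Psi(b')|=|b'|,\ \Phi(\Psi(b'))=b'\}
\end{align*}
have full measure, and $\Phi$ maps $B$ onto $B'$ with inverse $\Psi$.
\end{proof}

\subsubsection{From Example \ref{poisson} to the general case}

\begin{proof}[Proof of Proposition \ref{match}]
Choose $p\in(0,1)$ small enough that Lemma \ref{rate} applies to both chains,
and take the thresholds that it provides.

\eqref{often} By (M2), the interval $[2,3]$ contains at most one marker. By
Lemma \ref{rate} it therefore contains one with probability exactly $p$,
whatever the state at time $0$. Divide an interval of length $3n$ into $n$
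pieces of length $3$. By (M1) and the Markov property, each piece has a marker
in its last third with conditional probability $p$, given the past up to its
left endpoint. This proves \eqref{often}.

\eqref{iid} The same argument shows that under $\P_o$ there are almost surely
infinitely many markers $\tau_1<\tau_2<\cdots$ in $[2,\infty)$. Let $\beta$ be
the block formed by the jumps in $(0,\tau_1]$, and let $\nu$ be its law. By
(M1), each $\tau_n$ is a stopping time, and the chain is then in state $o$. By
(M1) and (M2), the difference $\tau_{n+1}-\tau_n$ is the first marker in
$[2,\infty)$ of the trajectory restarted at $\tau_n$. The strong Markov
property now shows that the successive blocks under $\P_o$ are independent with
law $\nu$. The first positive marker of the stationary chain is a stopping time
for that chain observed from time $-2$, so the same reasoning gives
\eqref{iid}.

\eqref{bij} Fix $z>0$ and let $L=\E_o e^{-z\tau_1}$. Since $\tau_n$ is a sum of
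$n$ independent copies of $\tau_1$, Lemma \ref{rate} with $g(t)=e^{-zt}$ gives
\[
\frac{L}{1-L}=\sum_{n\geq1}\E_o e^{-z\tau_n}
=p\int_2^\infty e^{-zt}\,dt=\frac{p}{ze^{2z}} .
\]
As $|\beta|=\tau_1$, we obtain
\begin{equation}
\label{laplace}
\E_o e^{-z|\beta|}=\frac{p}{p+ze^{2z}} .
\end{equation}
The right side is the same for both chains, so $|\beta|$ and $|\beta'|$ have
the same law.

It remains to rule out atoms. Given the sequence of states visited, the holding
times are independent exponentials, so $(J_1,J_k)$ has a density on $\R^2$ for
each $k\geq2$. Every block has at least two jumps. Hence, for every Borel set
$Z\subset\R^2$ of Lebesgue measure zero,
\[
\P_o\big((J_1,|\beta|)\in Z\big)
\leq\sum_{k\geq2}\P_o\big((J_1,J_k)\in Z\big)=0 .
\]
Thus $(J_1,|\beta|)$ has a density, and the conditional law of $J_1$ given
$|\beta|$ almost surely has no atoms. Since $J_1$ is a function of $\beta$, the
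same is true of the conditional law of $\beta$ given $|\beta|$. This applies
equally to $\beta'$, and Lemma \ref{borel} completes the proof.
\end{proof}

\section{Concluding remarks}

The two extra hypotheses of Theorem \ref{soo} play no role because we never
separate the jump times from the sequence of states. In particular, the chain
with two states and equal rates is covered. Its jumps form a Poisson process
coloured alternately red and blue, so we recover Spinka's positive answer
\cite{Spinka} to \cite[Question 1]{Soo}.

Taking both systems to be Poisson gives the theorem of Soo and Wilkens
\cite{SW} for translations of the line. Our argument uses the order of $\R$,
and does not give their theorem in higher dimensions. It also uses the uniform
bound $\min_a m_a(1)>0$, which is automatic for finitely many states. We make
no claim to recover the results of \cite{Spinka} on countable chains or general
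renewal processes.

\end{document}
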